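\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\Br}{Br}

\title{Time versus Domination for Distributed Ruling Sets\\ via Hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\beta$-ruling set of a graph is an independent set that has a node within distance $\beta$ of every node. We study how much time a distributed algorithm can save by accepting a larger $\beta$.

We prove that, for \emph{every} $\beta$, the problem needs $\Omega(\log n/(\beta\log\log n))$ rounds in the deterministic \LOCAL{} model and $\Omega(\log\log n/(\beta\log\log\log n))$ rounds in the randomized one. These bounds were known only for $\beta$ up to roughly $\sqrt{\log n}$ and $\sqrt{\log\log n}$, respectively [BBKO STOC'22]. For maximum degree $\Delta$ and all $\beta\ge\log\Delta$ we determine the dependence on the degree: it is $\Theta(\log\Delta/\log(2\beta/\log\Delta))$, up to an additive $O(\log^* n)$.

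We also determine which domination distances can be reached in $O(\log^* n)$ rounds on line graphs of hypergraphs of constant rank $r$. It was known that $r+4$ suffices [KMW SIROCCO'18] and that $1$ does not. The threshold is exactly $r$. For every $\beta<r$ the dependence on the hypergraph degree $D$ is $\Theta(D^{1/\beta})$.

All lower bounds follow from one short, self-contained round elimination argument on hypertrees.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the trade-off between the running time and the quality of distributed ruling set algorithms. A \emph{$\beta$-ruling set} of a graph is a set $M$ of pairwise non-adjacent nodes such that every node is within distance $\beta$ of $M$. We call $\beta$ the \emph{domination distance}. For $\beta=1$ this is a maximal independent set (MIS), and the problem gets easier as $\beta$ grows. Awerbuch, Goldberg, Luby and Plotkin introduced ruling sets and computed them deterministically with $\beta=O(\log n)$ in $O(\log n)$ rounds~\cite{AGLP89}.

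We work in the \LOCAL{} model~\cite{Lin92}. The $n$ nodes of the input graph have distinct $O(\log n)$-bit identifiers and exchange messages with their neighbors in synchronous rounds. Only the number of rounds is counted. The \CONGEST{} model also limits each message to $O(\log n)$ bits.

\paragraph{What existing lower bounds leave open.}
The strongest lower bounds for $\beta\ge2$ are due to Balliu, Brandt, Kuhn and Olivetti~\cite{BBKO22}, who improved on~\cite{BBO22}. On trees of maximum degree $\Delta$, deterministic algorithms need $\Omega(\min\{\beta\Delta^{1/\beta},\log_\Delta n\})$ rounds, provided that $\beta$ is at most a small constant times $\min\{\log\Delta,\log_\Delta n\}$. In terms of $n$ this gives $\Omega(\log n/(\beta\log\log n))$ rounds for $\beta\le\varepsilon\sqrt{\log n/\log\log n}$.

This leaves two questions. First, the bounds only cover the regime in which the running time exceeds the domination distance. They do not exclude, for example, an $O(\log^* n)$-round algorithm for $\beta=\sqrt{\log n}$. Second, they say nothing about graphs in which each neighborhood is a union of a few cliques. On such graphs constant domination distance \emph{is} achievable in $O(\log^* n)$ rounds~\cite{KMW18}, but the best constant was known only for line graphs of ordinary graphs. We address both questions with the same family of instances.

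\subsection{Our contributions}

Logarithms are to base $2$. Randomized algorithms must succeed with probability at least $1-1/n$. Our first result removes the restriction on $\beta$.

\begin{theorem}[Lower bound for every domination distance]\label{thm:n}
Let $n\ge16$ and $\beta\ge1$. Computing a $\beta$-ruling set of $n$-node graphs in the \LOCAL{} model takes at least
\[
\frac{\log n}{36\,\beta\log\log n}-1
\qquad\text{and}\qquad
\frac{\log\log n}{36\,\beta\log\log\log n}-1
\]
rounds for deterministic and for randomized algorithms, respectively.
\end{theorem}

Hence a deterministic algorithm that runs in $\log^{o(1)}n$ rounds has domination distance at least $\log^{1-o(1)}n$. The previous bound was $\log^{1/2-o(1)}n$. As a function of the degree, we obtain matching bounds in the range $\beta\ge\log\Delta$, which~\cite{BBKO22} does not cover.

\begin{theorem}[Tight trade-off for $\beta\ge\log\Delta$]\label{thm:delta}
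Let $\Delta\ge2^{20}$, let $\beta\ge\log\Delta$, and put $\tau=\log\Delta/\log(2\beta/\log\Delta)$. On graphs of maximum degree at most $\Delta$, a $\beta$-ruling set can be computed deterministically in $O(\tau+\log^* n)$ rounds of \LOCAL. Every deterministic algorithm needs at least $\tau/20-1$ rounds if $n>\Delta^{12\beta}$, and so does every randomized algorithm if $\log n>\Delta^{12\beta}$.
\end{theorem}

The algorithm in Theorem~\ref{thm:delta} is known~\cite{BBO22}. The lower bound is new.

\medskip
\noindent\textbf{Line graphs of hypergraphs.}
The \emph{line graph} of a hypergraph has one node for each hyperedge, and two nodes are adjacent if the hyperedges intersect. The \emph{rank} is the largest size of a hyperedge. Kuhn, Maus and Weidner compute $2$-ruling sets for rank $2$ in $O(\log^* n)$ rounds, and $(r+4)$-ruling sets for rank $r$ in $O(r+\log^* n)$ rounds~\cite{KMW18}. To our knowledge, no lower bound beyond $\Omega(\log^* n)$ was known for constant rank and $\beta\ge2$. In particular, it was open whether the domination distance has to grow with the rank at all.

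\begin{theorem}[The threshold equals the rank]\label{thm:rank}
Consider line graphs of hypergraphs of rank at most $r$, where $r\ge2$.
\begin{enumerate}[label=(\alph*)]
\item An $r$-ruling set can be computed deterministically in $O(r\log^* n)$ rounds of \CONGEST.
\item For $\beta\le r-1$, both lower bounds of Theorem~\ref{thm:n} hold on these graphs.
\item For $\beta\ge r$, they hold after replacing each by its minimum with $r-1$.
\end{enumerate}
\end{theorem}

For constant $r$ and $\beta$, the deterministic complexity is therefore $O(\log^* n)$ if $\beta\ge r$ and $\Omega(\log n/\log\log n)$ otherwise. Part~(c) shows that the additive $r$ in the running time of~\cite{KMW18} is necessary for $r=O(\sqrt{\log n/\log\log n})$. Below the threshold we find the dependence on the degree, which is the largest number of hyperedges that contain one vertex.

\begin{theorem}[Below the threshold]\label{thm:below}
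Let $1\le\beta<r$ and $D\ge2$. On line graphs of hypergraphs of rank at most $r$ and degree at most $D$, a $\beta$-ruling set can be computed deterministically in $O(\beta\,(rD^{1/\beta}+\log^* n))$ rounds of \LOCAL. Every deterministic algorithm needs more than
\[
\min\Big\{\frac{\beta D^{1/\beta}}{17},\ \frac{\log_D n}{6}\Big\}-\beta-2
\]
rounds. The same holds for randomized algorithms with $\log_D\log n$ in place of $\log_D n$.
\end{theorem}

Two gaps on general graphs remain open. Theorem~\ref{thm:n} is void for $\beta\ge\log n/\log\log n$, so it does not show that the algorithm of~\cite{AGLP89} is optimal. And for constant $\beta\ge3$, the dependence on $\Delta$ still lies between $\Delta^{1/\beta}$ and $\Delta^{2/(\beta+2)}$~\cite{Mau21}.

\subsection{Why large domination distances, and why hypergraphs?}

\noindent\textbf{Ruling sets as subroutines.}
Applications such as network decomposition~\cite{AGLP89} tolerate a domination distance that grows with $n$. A designer can then choose any point on the trade-off curve. Theorems~\ref{thm:n} and~\ref{thm:delta} limit what can be gained at its fast end.

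\smallskip
\noindent\textbf{Packing small objects.}
Choosing disjoint objects of bounded size, such as short paths, is a matching problem in a hypergraph of bounded rank. Edge coloring also reduces to such a problem~\cite{FGK17}. Theorem~\ref{thm:rank} says how far maximality must be relaxed before the degree stops mattering.

\smallskip
\noindent\textbf{Bounded independence.}
If balls of every constant radius have bounded independence number, an MIS can be found in $O(\log^* n)$ rounds~\cite{SW10}. In a line graph of rank $r$, every neighborhood has independence number at most $r$. So under this weaker assumption no single constant domination distance can be reached in $O(\log^* n)$ rounds for all $r$.

\subsection{Further related work}

Table~\ref{tab} compares the deterministic bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}\hline
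\textbf{Source}&\textbf{Graphs}&\textbf{Domination $\beta$}&\textbf{Rounds}\\\hline\hline
\cite{AGLP89}&general&$O(\log n)$&$O(\log n)$\\\hline
\cite{GG24}&general&$O(\log\log\Delta)$&$\log n\cdot(\log\log n)^{O(1)}$\\\hline
\cite{BBKO22}&trees&$\le\varepsilon\sqrt{\log n/\log\log n}$&$\Omega(\log n/(\beta\log\log n))$\\\hline
\textbf{New}&general&any&$\Omega(\log n/(\beta\log\log n))$\\\hline\hline
\cite{Mau21}&general&constant, $\ge2$&$O(\Delta^{2/(\beta+2)})$\\\hline
\cite{BBKO22}&trees&$\le\varepsilon\log\Delta$&$\Omega(\beta\Delta^{1/\beta})$\\\hline
\textbf{New}&general&$\ge\log\Delta$&$\Theta(\log\Delta/\log(2\beta/\log\Delta))$\\\hline\hline
\cite{KMW18}&rank $2$&$2$&$O(\log^* n)$\\\hline
\cite{KMW18}&rank $r$&$r+4$&$O(r+\log^* n)$\\\hline
\cite{BBKO23}&rank $r$&$1$&$\Omega(rD)$\\\hline
\textbf{New}&rank $r$&$r$&$O(r\log^* n)$\\\hline
\textbf{New}&constant rank $r$&$<r$&$\Theta(D^{1/\beta})$\\\hline
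\end{tabular}
\caption{Deterministic bounds for $\beta$-ruling sets. Bounds in terms of $\Delta$ or $D$ assume that $n$ is large enough and omit an additive $O(\log^* n)$ in the upper bound.}\label{tab}
\end{table}

\paragraph{Randomized algorithms.}
Randomized algorithms reach $\beta=O(\log\log n)$ in $O(\log\log n)$ rounds \cite{GV07,SEW13}, and any $\beta$ in $O(\beta\log^{1/\beta}\Delta)+(\log\log n)^{O(1)}$ rounds~\cite{BKP14,Gha16,GG24}. On trees and on graphs of bounded arboricity, $2$-ruling sets take $O(\log\log n)$ rounds~\cite{BMU25,BLMU26}. For MIS, Khoury and Schild recently proved a randomized lower bound of $\Omega(\log n/\log\log n)$~\cite{KS26}.

\paragraph{Techniques that we build on.}
Round elimination is due to~\cite{BFH16,Bra19}. We run it on a fixed host graph whose subgraphs are the inputs, as is done for the Supported \LOCAL{} model in~\cite{BKK23,BBBO24}. Our budgets generalize the parameters in the maximal matching lower bound of Balliu et al.~\cite{BBH21}, and the vertex splitting in Section~\ref{sec:master} is adapted from their reduction. Binomial growth through iterated partial sums also drives the bound of~\cite{BBKO22}. We pass from randomized to deterministic algorithms by fixing the random bits, as in~\cite{CKP19}. The algorithm of Theorem~\ref{thm:rank} refines the proposal technique of~\cite{KMW18}.

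\section{Notation and model}\label{sec:notation}

Let $H=(V,E)$ be a hypergraph. It is \emph{$r$-uniform} if every hyperedge has exactly $r$ vertices. Its \emph{incidence graph} $B(H)$ is the bipartite graph on $V\cup E$ that joins $v$ to $e$ when $v\in e$. The \emph{girth} of $H$ is the girth of $B(H)$, and $H$ is a \emph{hyperforest} if $B(H)$ has no cycle.

For $X\subseteq E$, let $\dist_X$ be the distance in the line graph of $(V,X)$. For $t\ge0$, a hyperedge $e$ and a vertex $v$, let $N_t(e)$ be the set of hyperedges within distance $2t$ of $e$ in $B(H)$, and let $N_t(v)$ be the set of hyperedges within distance $2t-1$ of $v$. Thus $N_t(e)$ is the radius-$t$ ball around $e$ in the line graph of $H$. We have $N_0(v)=\emptyset$, $N_0(e)=\{e\}$, and
\[
N_t(v)\subseteq N_t(e)\subseteq N_{t+1}(v)\qquad\text{for }v\in e.
\]
Two sets $X,Y\subseteq E$ \emph{agree on} $U\subseteq E$ if $X\cap U=Y\cap U$. A function of $X$ is \emph{determined by} $U$ if it has the same value on any two sets that agree on $U$.

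The next notion extends the edge-kernels of~\cite{KMW18}.

\begin{definition}[Kernel]
A set $M\subseteq X$ is a \emph{$(b,\beta)$-kernel} of $X$ if every vertex lies in at most $b$ hyperedges of $M$, and $\dist_X(e,M)\le\beta$ for all $e\in X$.
\end{definition}

A $(1,\beta)$-kernel is the same as a $\beta$-ruling set of the line graph.

\paragraph{Algorithms on line graphs.}
The computing nodes are the hyperedges, and $n$ is their number. As in~\cite{KMW18}, each node knows the cliques it belongs to. That is, it knows an $O(\log n)$-bit name for each of its vertices. It also knows $n$ and the bounds on rank and degree. In the lower bounds we allow the output of a $T$-round algorithm to depend on the identifiers, vertex names and random bits of all nodes within distance $T+1$. The bounds therefore also apply to algorithms for general graphs, which ignore the vertex names.

\section{Technical overview}

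\paragraph{One vertex per hop.}
A hyperedge can enter a matching once it owns all of its $r$ vertices. Our algorithm lets it acquire them one at a time. In iteration $i$, the surviving hyperedges compete for their $i$th vertices. Each survivor asks for only one new vertex, so the conflicts have a rooted structure and can be resolved maximally in $O(\log^* n)$ rounds. Every loser is adjacent to a winner, so each iteration costs one hop. The lower bound shows that this exchange rate of one vertex per hop cannot be improved.

\paragraph{Height schemes.}
We relax the ruling set problem as follows. Every hyperedge of the input gets a \emph{height} between $1$ and $\beta+1$. Every local maximum has to \emph{claim} a prescribed number of its vertices, and each vertex has a \emph{budget} on the number of claims it receives. A ruling set gives such a scheme: the height decreases with the distance to the set, and the members of the set claim all of their vertices.

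\smallskip
\noindent\textbf{Why can $\beta$ exceed the running time?}
A node needs $\beta$ extra rounds to learn its distance to the ruling set, and this cost would ruin the bound for large $\beta$. We use instead the \emph{largest distance that is consistent with the node's view}. This requires no communication. On a hypertree, the worst cases of all neighbors can be realized together. So every unselected node still has a neighbor with a smaller value (Lemma~\ref{lem:heights}).

\smallskip
\noindent\textbf{Eliminating one round.}
We reduce the radius of a scheme by one at two costs (Lemma~\ref{lem:re}). A local maximum may give up one claim, but only together with one unit of height. And the budgets are replaced by their suffix sums, plus one. After $t$ steps at most $\min\{t,\beta\}$ claims are lost, and the budgets have grown by a factor of about $\binom{t+\beta}{\beta}$. At radius $0$, a hyperedge cannot rule out that it is isolated, and hence a local maximum. So if $r>\min\{t,\beta\}$, every hyperedge claims a vertex. This exceeds the budgets when the degree is large.

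\section{High-girth tools}\label{sec:tools}

We use the following facts about a hypergraph of girth greater than $4t+4$. Every non-backtracking walk of length at most $2t+2$ in $B(H)$ is the unique shortest path between its ends, since otherwise there is a cycle of length at most $4t+4$. Also, every $N_t(e)$ is a hyperforest. Indeed, on a cycle of its incidence graph, the node farthest from $e$ would have two shortest paths to $e$, of length at most $2t+1$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $t\ge0$, let $H$ have girth greater than $4t+4$, and let $X\subseteq E$.
\begin{enumerate}[label=(\alph*)]
\item Fix a vertex $v$. For each $e\ni v$ let $Y^e$ agree with $X$ on $N_t(v)$. Then some $Y$ agrees with $Y^e$ on $N_t(e)$ for all $e\ni v$.
\item Fix a hyperedge $e$. For each $v\in e$ let $Y^v$ agree with $X$ on $N_t(e)$. Then some $Y$ agrees with $Y^v$ on $N_{t+1}(v)$ for all $v\in e$.
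\end{enumerate}
\end{lemma}

\begin{proof}
A hyperedge in $N_t(e)\setminus N_t(v)$ has distance exactly $2t+1$ from $v$ in $B(H)$, and its unique shortest path from $v$ passes through $e$. So these sets are disjoint for different $e\ni v$. Let $Y$ agree with $Y^e$ on $N_t(e)\setminus N_t(v)$, and with $X$ elsewhere. This proves (a). Likewise, a hyperedge in $N_{t+1}(v)\setminus N_t(e)$ has distance exactly $2t+2$ from $e$, along a path through $v$. These sets are disjoint for different $v\in e$, and (b) follows.
\end{proof}

The host hypergraphs come from the standard greedy construction.

\begin{lemma}[Host hypergraphs]\label{lem:host}
For all integers $r\ge2$ and $K,L\ge1$, there is an $r$-uniform hypergraph with degree at most $K$, girth greater than $4L+4$, and
\[
0<\frac{K}{2r}\,|V|\le|E|\le(rK)^{2L+2}.
\]
\end{lemma}

\begin{proof}
Let $R=(rK)^{2L+1}$ and start with $2rR$ vertices and no hyperedges. As long as possible, add a hyperedge on $r$ vertices that have degree less than $K$ and pairwise distance more than $4L+2$ in the current incidence graph. Every cycle created in this way is longer than $4L+4$.

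At any time, at most $\sum_{i=0}^{2L+1}(K(r-1))^i\le R$ vertices are within distance $4L+2$ of a given vertex. So we can add a hyperedge whenever more than $(r-1)R$ vertices have degree less than $K$. At the end, at least half of the vertices have degree $K$. Hence $K|V|/(2r)\le|E|\le K|V|/r=2KR\le(rK)^{2L+2}$.
\end{proof}

\section{Round Elimination for Height Schemes}\label{sec:re}

In this section $H=(V,E)$ is fixed, and an \emph{input} is any subset $X\subseteq E$.

\begin{definition}[Height scheme]\label{def:scheme}
Let $d_1\le\dots\le d_k$ and $b_1,\dots,b_k\ge0$ be integers. A \emph{$t$-local scheme} with \emph{demands} $d_j$ and \emph{budgets} $b_j$ assigns to each hyperedge $e$ and input $X$ a \emph{height} $h_e(X)\in\{0,\dots,k\}$ and a set $S_e(X)\subseteq e$ of \emph{claimed} vertices. Both are determined by $N_t(e)$. We call $e\in X$ a \emph{peak} if $h_f(X)\le h_e(X)$ for all hyperedges $f$ that intersect $e$. For every $X$ we require:
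\begin{enumerate}[label=(S\arabic*)]
\item $h_e(X)\ge1$ if and only if $e\in X$.
\item A peak of height $j$ claims at least $d_j$ vertices.
\item For $1\le j\le k$, each vertex is claimed by at most $b_j$ hyperedges of height at least $j$.
\end{enumerate}
\end{definition}

The next two subsections prove the following lemma. Section~\ref{sec:iterate} iterates it.

\begin{lemma}[Eliminating one round]\label{lem:re}
Let $t\ge1$ and let $H$ have girth greater than $4t+4$. If $H$ has a $t$-local scheme with demands $d_j$ and budgets $b_j$, then it has a $(t-1)$-local scheme with
\[
d'_k=d_k,\qquad d'_j=\min\{d_j,\ d_{j+1}-1\}\ \text{ for }j<k,\qquad b'_j=1+\sum_{\ell=j}^k b_\ell .
\]
\end{lemma}

The new demands are again non-decreasing, because $d'_j\le d_{j+1}-1\le d'_{j+1}$. Fix a $t$-local scheme $(h,S)$. We ignore vertices that lie in no hyperedge.

\subsection{What a vertex can deduce}

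For $v\in e$ and $1\le j\le k$, define
\begin{align*}
\low_{e,v}(X)&=\min\{h_e(Y): Y\text{ agrees with }X\text{ on }N_t(v)\},\\
m_v(X)&=\max_{e\ni v}\ \low_{e,v}(X),\\
A_{v,j}(X)&=\{e\ni v: v\in S_e(Y)\text{ and }h_e(Y)\ge j\text{ for some }Y\text{ agreeing with }X\text{ on }N_t(v)\}.
\end{align*}
All three are determined by $N_t(v)$. The number $m_v$ is a height that is certainly reached at $v$. The set $A_{v,j}$ contains the hyperedges that might claim $v$ at height $j$ or above.

\begin{claim}\label{cl:vertex}
For every input $X$ and $1\le j\le k$:
\begin{enumerate}[label=(\alph*)]
\item $|A_{v,j}(X)|\le b_j$ for every vertex $v$.
\item If $h_e(X)\ge j$, and $m_v(X)\le j$ for all $v\in e$, then $e\in A_{v,j}(X)$ for at least $d_j$ vertices $v\in e$.
\end{enumerate}
\end{claim}

\begin{proof}
\textbf{Proof of (a).} For $e\in A_{v,j}(X)$ let $Y^e$ be a witness from the definition. For the other $e\ni v$ let $Y^e=X$. By Lemma~\ref{lem:glue}(a) there is a single input on which all hyperedges of $A_{v,j}(X)$ claim $v$ and have height at least $j$. Now apply (S3).

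\textbf{Proof of (b).} Fix $v\in e$. For each $f\ni v$ with $f\ne e$ we have $\low_{f,v}(X)\le j$. So some $Y^f$ agrees with $X$ on $N_t(v)$ and has $h_f(Y^f)\le j$. Put $Y^e=X$. Lemma~\ref{lem:glue}(a) gives an input $Y^v$ that agrees with $X$ on $N_t(e)$ and has $h_f(Y^v)\le j$ for all these $f$.

By Lemma~\ref{lem:glue}(b), some $Y$ agrees with $Y^v$ on $N_{t+1}(v)$ for all $v\in e$. This set contains $N_t(f)$ for every $f\ni v$. So $h_e(Y)=h_e(X)\ge j$ and $S_e(Y)=S_e(X)$, while every other hyperedge that intersects $e$ has height at most $j$ on $Y$. Thus $e$ is a peak of $Y$. Since the demands are non-decreasing, $|S_e(X)|\ge d_j$. Finally, $e\in A_{v,j}(X)$ for each $v\in S_e(X)$, with witness $X$.
\end{proof}

\subsection{The scheme with smaller radius}

For $v\in e$, the \emph{bid} of $e$ at $v$ is the largest value of $m_v$ that $e$ could be responsible for:
\[
q_{e,v}(X)=\max\{m_v(Y): Y\text{ agrees with }X\text{ on }N_{t-1}(e),\ \low_{e,v}(Y)=m_v(Y)\},
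\]
where $\max\emptyset=0$. The bid is determined by $N_{t-1}(e)$. The best guaranteed bid at $v$ is
\[
\mu_v(X)=\max_{e\ni v}\ \min\{q_{e,v}(Y): Y\text{ agrees with }X\text{ on }N_{t-1}(v)\}.
\]
We say that $v$ \emph{picks} the hyperedge that attains this maximum, with ties broken by a fixed order on $E$. Both $\mu_v$ and the picked hyperedge are determined by $N_{t-1}(v)$. We record three properties.
\begin{enumerate}[label=(B\arabic*)]
\item $m_v(X)\le\max_{e\ni v}q_{e,v}(X)$. To see this, take $Y=X$ and a hyperedge that attains $m_v(X)$.
\item If $e\notin X$, then $q_{e,v}(X)=0$. Indeed, every admissible $Y$ has $e\notin Y$, so $\low_{e,v}(Y)\le h_e(Y)=0$.
\item If $v$ picks $e$, then $q_{e,v}(X)\ge\mu_v(X)$. Again take $Y=X$.
\end{enumerate}

The next claim lowers all high bids at a vertex at once, without changing what the low bidders see.

\begin{claim}\label{cl:lower}
If $\mu_v(X)\le j$, then some input $Y$ has $m_v(Y)\le j$ and agrees with $X$ on $N_{t-1}(e)$ for every $e\ni v$ with $q_{e,v}(X)\le j$.
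\end{claim}

\begin{proof}
Let $e\ni v$. If $q_{e,v}(X)\le j$, put $Y^e=X$. Otherwise, by the definition of $\mu_v$, choose $Y^e$ that agrees with $X$ on $N_{t-1}(v)$ and has $q_{e,v}(Y^e)\le j$. Glue these inputs by Lemma~\ref{lem:glue}(a) with radius $t-1$. On the resulting $Y$ all bids at $v$ are at most $j$, and (B1) finishes the proof.
\end{proof}

\paragraph{Construction.}
If $e\notin X$, set $h'_e(X)=0$ and $S'_e(X)=\emptyset$. If $e\in X$, define its \emph{level} as
\[
\ell=\ell_e(X)=\max\Big\{1,\ \max_{v\in e}q_{e,v}(X)\Big\}.
\]
Call a vertex $v\in e$ \emph{safe} for $e$ if both of the following hold:
\begin{itemize}
\item $\mu_v(X)\le\ell$;
\item $e\in A_{v,\ell}(Y)$ for every $Y$ that agrees with $X$ on $N_{t-1}(e)$ and has $m_v(Y)\le\ell$.
\end{itemize}
Then set
\begin{align*}
h'_e(X)&=\max\big(\{1,\ \ell-1\}\cup\{\mu_v(X): v\in e\text{ picks }e\}\big),\\
S'_e(X)&=\{v\in e: v\text{ is safe for }e\text{, or }v\text{ picks }e\}.
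\end{align*}
By (B3), the new height of $e\in X$ is $\ell-1$ or $\ell$.

\begin{proof}[Proof of Lemma~\ref{lem:re}]
Everything in the construction is determined by $N_{t-1}(e)$, and (S1) is immediate. Fix an input $X$.

\textbf{Budgets.} Fix a vertex $v$ and a level $\ell$. Let $F$ be the set of hyperedges of $X$ that have level $\ell$ and for which $v$ is safe. If $F\neq\emptyset$, then $\mu_v(X)\le\ell$. Take the input $Y$ from Claim~\ref{cl:lower} with $j=\ell$. Every $e\in F$ has $q_{e,v}(X)\le\ell$, so $Y$ agrees with $X$ on $N_{t-1}(e)$. By safety, $F\subseteq A_{v,\ell}(Y)$, and so $|F|\le b_\ell$ by Claim~\ref{cl:vertex}(a).

A hyperedge of new height at least $j$ has level at least $j$, and $v$ picks only one hyperedge. So at most $1+\sum_{\ell\ge j}b_\ell$ of them claim $v$. This is (S3).

\textbf{Demands.} Let $e$ be a peak of $X$ with respect to $h'$, and let $\ell$ be its level. We first show that $\mu_v(X)\le\ell$ for all $v\in e$. If $\mu_v(X)\ge1$, the hyperedge $f$ picked by $v$ lies in $X$ by (B2) and (B3). Then $\mu_v(X)\le h'_f(X)\le h'_e(X)\le\ell$.

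Next, for each $v\in e$ choose an input $Y^v$ that agrees with $X$ on $N_{t-1}(e)$ and satisfies
\begin{equation}\label{eq:Yv}
m_v(Y^v)\le\ell,\qquad\text{and}\qquad e\notin A_{v,\ell}(Y^v)\ \text{ if $v$ is not safe.}
\end{equation}
If $v$ is safe, Claim~\ref{cl:lower} provides $Y^v$. If $v$ is not safe, the second condition for safety fails, and its counterexample is $Y^v$. We distinguish two cases.

\emph{Case $\ell=1$.} By Lemma~\ref{lem:glue}(b) with radius $t-1$, some $Y$ agrees with $Y^v$ on $N_t(v)$ for all $v\in e$. Then $e\in Y$, so $h_e(Y)\ge1$, and $m_v(Y)\le1$ for all $v\in e$. By Claim~\ref{cl:vertex}(b), we have $e\in A_{v,1}(Y)=A_{v,1}(Y^v)$ for at least $d_1$ vertices $v\in e$. They are all safe by~\eqref{eq:Yv}. As $h'_e(X)=1$ and $d_1\ge d'_1$, the demand is met.

\emph{Case $\ell\ge2$.} Choose $w\in e$ with $q_{e,w}(X)=\ell$. If $h'_e(X)=\ell$, some vertex that picks $e$ has guaranteed bid $\ell$. By (B3) the bid of $e$ at that vertex is $\ell$, and we take it as $w$.

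By the definition of the bid, we can replace $Y^w$ by an input that agrees with $X$ on $N_{t-1}(e)$ and has $\low_{e,w}(Y^w)=m_w(Y^w)=\ell$. Glue the inputs $Y^v$ into $Y$ as before. Then $h_e(Y)\ge\low_{e,w}(Y)=\ell$, and $m_v(Y)\le\ell$ for all $v\in e$. By Claim~\ref{cl:vertex}(b) and~\eqref{eq:Yv}, at least $d_\ell-1$ vertices other than $w$ are safe. If $h'_e(X)=\ell-1$, this suffices, since $d_\ell-1\ge d'_{\ell-1}$. If $h'_e(X)=\ell$, then $e$ also claims $w$, which gives at least $d_\ell\ge d'_\ell$ claims. This is (S2).
\end{proof}

\subsection{Eliminating all rounds}\label{sec:iterate}

\begin{lemma}[Schemes force sparsity]\label{lem:sparse}
Let $t,\beta\ge1$ and $r>\min\{t,\beta\}$, and let $H$ have girth greater than $4t+4$. Suppose that $H$ has a $t$-local scheme with $k=\beta+1$, all demands equal to $r$, and all budgets equal to $a$. Then
\[
|E|\le\Big(a+\frac{t}{\beta+1}\Big)\binom{t+\beta}{\beta}\,|V| .
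\]
\end{lemma}

\begin{proof}
After $i$ applications of Lemma~\ref{lem:re}, the demand and the budget at height $k-p$, for $0\le p\le\beta$, are
\[
r-\min\{i,p\}\qquad\text{and}\qquad a\binom{i+p}{p}+\binom{i+p}{p+1}.
\]
This is true for $i=0$. For the demands, the induction step uses $\max\{\min\{i,p\},\,1+\min\{i,p-1\}\}=\min\{i+1,p\}$ for $p\ge1$. For the budgets it uses
\[
\sum_{s=0}^{p}\binom{i+s}{s}=\binom{i+1+p}{p}
\qquad\text{and}\qquad
1+\sum_{s=0}^{p}\binom{i+s}{s+1}=\binom{i+1+p}{p+1}.
\]

For $i=t$ we get a $0$-local scheme in which every demand is at least $r-\min\{t,\beta\}\ge1$. On the input $\{e\}$, the hyperedge $e$ is a peak, so it claims a vertex. By $0$-locality it makes the same claim on the input $E$. Now (S3) with $j=1$ gives
\[
|E|\le\left(a\binom{t+\beta}{\beta}+\binom{t+\beta}{\beta+1}\right)|V|,
\]
and $\binom{t+\beta}{\beta+1}=\frac{t}{\beta+1}\binom{t+\beta}{\beta}$.
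\end{proof}

\section{Lower Bounds for Ruling Sets (Theorems~\ref{thm:n}--\ref{thm:below})}\label{sec:lower}

We first turn an algorithm into a scheme of the same radius. We then prove one general impossibility result and derive all lower bounds by choosing its parameters.

\subsection{Heights without extra rounds}

\begin{lemma}[From kernels to schemes]\label{lem:heights}
Let $t,\beta\ge1$, and let $H$ be $r$-uniform with girth greater than $4(t+\beta)+4$. Suppose that $M(X)$ is a $(b,\beta)$-kernel of $X$ for every $X\subseteq E$, and that whether $e\in M(X)$ is determined by $N_t(e)$. Then $H$ has a $t$-local scheme with $k=\beta+1$, all demands equal to $r$, and all budgets equal to $b$.
\end{lemma}

\begin{proof}
For $e\in X$ let
\[
\delta_e(X)=\max\{\dist_Y(e,M(Y)): Y\text{ agrees with }X\text{ on }N_t(e)\}\ \le\ \beta,
\]
and put $h_e(X)=\beta+1-\delta_e(X)$. Put $h_e(X)=0$ for $e\notin X$. The hyperedges of $M(X)$ claim all of their vertices, and the others claim none. This is $t$-local and satisfies (S1) and (S3). For (S2) it suffices to show that every peak lies in $M(X)$.

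Suppose that $e\notin M(X)$ is a peak, and let $d=\delta_e(X)$. Every $f\in X\setminus\{e\}$ that intersects $e$ has $\delta_f(X)\ge d$. So there is an input $Y^f$ that agrees with $X$ on $N_t(f)$ and has
\begin{equation}\label{eq:far}
\dist_{Y^f}(f,M(Y^f))\ge d .
\end{equation}
The incidence graph of $N_{t+\beta}(e)$ is a tree. Root it at $e$, and let $\Br(f)$ be the set of hyperedges in the subtree of $f$, including $f$. These sets are disjoint. Let $Y$ agree with $Y^f$ on $\Br(f)$ for each such $f$, and with $X$ elsewhere. This input has two properties.

\begin{enumerate}[label=(\roman*)]
\item \emph{$Y$ agrees with $X$ on $N_{t+1}(e)$.} This holds because $\Br(f)\cap N_{t+1}(e)\subseteq N_t(f)$.
\item \emph{If $g\in\Br(f)\cap N_\beta(e)$, then $Y$ agrees with $Y^f$ on $N_t(g)$.} Inside $\Br(f)$ this is the definition. If $g'\in N_t(g)\setminus\Br(f)$, the shortest path from $g$ to $g'$ lies in the tree and passes through $f$. So $g'\in N_t(f)\subseteq N_{t+1}(e)$, and both $Y$ and $Y^f$ agree with $X$ at $g'$.
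\end{enumerate}

By (i), we have $e\notin M(Y)$ and $\dist_Y(e,M(Y))\le d$. Take a shortest path $e,e_1,\dots,e_s$ from $e$ to $M(Y)$ in the line graph of $Y$, so that $1\le s\le d$. Put $f=e_1$. By (i), $f\in X$. No three consecutive hyperedges of a shortest path share a vertex, so the path gives a non-backtracking walk in the tree. Hence $e_1,\dots,e_s\in\Br(f)$, and they all belong to $Y^f$. By (ii), $e_s\in M(Y^f)$. Therefore $\dist_{Y^f}(f,M(Y^f))\le d-1$, which contradicts~\eqref{eq:far}.
\end{proof}

\subsection{The general lower bound}\label{sec:master}

To treat both models together, put $N=n$ for deterministic algorithms and $N=\log n$ for randomized algorithms.

\begin{theorem}\label{thm:master}
Let $T\ge0$ and $b,\beta,r,D\ge1$ be integers, and let $t=T+1$. Assume that
\[
r>\min\{t,\beta\},\qquad D>3rb\binom{t+\beta}{\beta},\qquad N>(trD)^{2(t+\beta+1)} .
\]
Then no $T$-round \LOCAL{} algorithm computes a $(b,\beta)$-kernel on all $r$-uniform hyperforests with $n$ hyperedges and degree at most $D$.
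\end{theorem}

\begin{proof}
Suppose that $\mathcal A$ is such an algorithm. Apply Lemma~\ref{lem:host} with $K=tD$ and $L=t+\beta$. We get an $r$-uniform hypergraph $H=(V,E)$ with girth greater than $4(t+\beta)+4$, with $|E|<N$, and with
\begin{equation}\label{eq:dense}
|E|\ \ge\ \frac{tD}{2r}\,|V|\ >\ \frac32\,tb\binom{t+\beta}{\beta}|V| .
\end{equation}

\textbf{Splitting vertices.} Replace each vertex by $t$ copies, and distribute its hyperedges among them so that each copy receives at most $D$. Call the result $H'$, and identify its hyperedges with $E$. It is $r$-uniform and has degree at most $D$. A cycle of $B(H')$ projects to a closed walk in $B(H)$ without repeated edges, so the girth has not decreased. In the next two paragraphs, all neighborhoods refer to $H'$.

\textbf{Fixing identifiers and random bits.} Give the hyperedges in $E$ the identifiers $1,\dots,|E|$, and fix names for the vertices. We turn any hyperforest $X\subseteq E$ of $H'$ into a legal instance by adding $n-|X|$ isolated hyperedges, which get the unused identifiers in $\{1,\dots,n\}$. If $\mathcal A$ is randomized, attach one random tape to each identifier. There are at most $2^{|E|}<n$ such instances, and $\mathcal A$ fails on each with probability at most $1/n$. So some choice of tapes succeeds on all of them, and we fix it.

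\textbf{A kernel for every input.} For arbitrary $X\subseteq E$, let $M(X)$ consist of those $e\in X$ that $\mathcal A$ selects on the hyperforest $X\cap N_t(e)$. Whether $e\in M(X)$ is determined by $N_t(e)$. If $X$ is itself a hyperforest, then $e$ has the same view in $X$ as in $X\cap N_t(e)$. In that case $M(X)$ is the output of $\mathcal A$ on $X$, and so it is a kernel.

For general $X$ and $e\in X$, the set $X'=X\cap N_{t+\beta}(e)$ is a hyperforest, and $M(X')$ agrees with $M(X)$ on $N_\beta(e)$. So $\dist_X(e,M(X))\le\beta$, and every vertex of $e$ lies in at most $b$ hyperedges of $M(X)$. Thus $M(X)$ is always a $(b,\beta)$-kernel. By Lemma~\ref{lem:heights}, $H'$ has a $t$-local scheme with demands $r$ and budgets $b$.

\textbf{Undoing the splitting.} Keep the heights, and replace each claimed copy by its original vertex. Neighborhoods in $H$ contain those in $H'$. So the result is $t$-local in $H$, and a peak in $H$ is also a peak in $H'$. Each vertex of $H$ is claimed at most $tb$ times. We have a scheme on $H$ with demands $r$ and budgets $tb$. Lemma~\ref{lem:sparse} gives $|E|\le(tb+t/2)\binom{t+\beta}{\beta}|V|$, which contradicts~\eqref{eq:dense}.
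\end{proof}

\subsection{Choosing the parameters}

Throughout, $b=1$, $t=T+1$ and $C=\binom{t+\beta}{\beta}$. Note that $t<C$. In the first two proofs we use
\begin{equation}\label{eq:par}
u=\min\{t,\beta\},\qquad r_0=u+1,\qquad D_0=4r_0C .
\end{equation}
The rank $r_0$ and the degree $D_0$ satisfy the first two conditions of Theorem~\ref{thm:master}.

\begin{proof}[Proof of Theorem~\ref{thm:n} and of Theorem~\ref{thm:rank}(b),(c)]
Suppose that $t\beta<\log N/(36\log\log N)$, and let $z=t+\beta$. Then $2\le z\le2t\beta\le\log N$. We have $t<z$, $r_0\le z$, $4\le z^2$ and $C\le z^u$. Therefore $tr_0D_0<z^{5+u}\le z^{6u}$. Also $2(z+1)\le6\max\{t,\beta\}$. Together,
\[
(tr_0D_0)^{2(t+\beta+1)}<z^{36t\beta}\le N .
\]
By Theorem~\ref{thm:master}, no $T$-round algorithm exists, even for line graphs of rank $r_0$. This proves Theorem~\ref{thm:n}. If $\beta\le r-1$ or $T<r-1$, then $r_0\le r$, which proves Theorem~\ref{thm:rank}(b) and~(c).
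\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:delta}]
Let $y=\log(2\beta/\log\Delta)\ge1$ and $s=\tau/20=\log\Delta/(20y)$. Suppose that $t\le s$. Note that $s\le\beta$. The function $x\mapsto(2\mathrm e\beta/x)^x$ is increasing for $x\le2\beta$, and $20\mathrm ey\le2^{6y}$. Hence
\[
C\le\Big(\frac{2\mathrm e\beta}{t}\Big)^{t}\le\Big(\frac{2\mathrm e\beta}{s}\Big)^{s}=(20\mathrm e\,y\,2^y)^{s}\le2^{7ys}=\Delta^{0.35}.
\]
Moreover $r_0\le t+1\le\log(2\Delta)$. As $\Delta\ge2^{20}$, we get $r_0D_0\le4\log^2(2\Delta)\,\Delta^{0.35}\le\Delta$. So the line graphs in question have maximum degree at most $\Delta$. Finally, $(tr_0D_0)^{2(t+\beta+1)}\le(\Delta^2)^{6\beta}<N$, and Theorem~\ref{thm:master} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:below}]
We use rank $\beta+1\le r$. Suppose that $t+\beta+1\le\min\{\beta D^{1/\beta}/17,\ (\log_DN)/6\}$. Then
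\[
C\le\Big(\frac{\mathrm e(t+\beta)}{\beta}\Big)^{\beta}\le\Big(\frac{\mathrm e}{17}\Big)^\beta D<\frac{D}{6^\beta}\le\frac{D}{3(\beta+1)} .
\]
In particular $t<D$ and $\beta+1<D$. So $(t(\beta+1)D)^{2(t+\beta+1)}<D^{6(t+\beta+1)}\le N$, and Theorem~\ref{thm:master} applies.
\end{proof}

The upper bound in Theorem~\ref{thm:delta} is proved in Appendix~\ref{app:upper}.

\section{Ruling Sets of Line Graphs via Sparsification (Thms.~\ref{thm:rank},~\ref{thm:below})}\label{sec:upper}

Both algorithms compute sets $E=M_0\supseteq M_1\supseteq\cdots$ such that every hyperedge of $M_{i-1}$ is within distance $1$ of $M_i$. If $M_i$ is a matching, it is an $i$-ruling set of the line graph.

\subsection{Domination distance equal to the rank}

Each hyperedge $e$ orders its vertices arbitrarily. Let $e[i]$ be the set of its first $\min\{i,|e|\}$ vertices. We maintain the following invariant, which is trivial for $i=0$.
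\begin{itemize}
\item[(I$_i$)] The sets $e[i]$, for $e\in M_i$, are pairwise disjoint.
\end{itemize}
At the start of iteration $i$, each hyperedge sends the name of its $i$th vertex to its neighbors, and says whether it is in $M_{i-1}$. So every hyperedge knows $f[i]$ for all of its neighbors $f$.

\begin{lemma}[Acquiring one more vertex]\label{lem:acquire}
Given $M_{i-1}$ satisfying \textup{(I$_{i-1}$)}, we can compute in $O(\log^* n)$ rounds of \CONGEST{} a set $M_i\subseteq M_{i-1}$ that satisfies \textup{(I$_i$)} and is within distance $1$ of every hyperedge of $M_{i-1}$.
\end{lemma}

\begin{proof}
Say that distinct $e,f\in M_{i-1}$ \emph{conflict} if $e[i]\cap f[i]\ne\emptyset$. The \emph{target} of $e$ is its $i$th vertex, if it has one. By (I$_{i-1}$), the target of $e$ lies in $f[i-1]$ for at most one $f\in M_{i-1}$. If such an $f$ exists, it differs from $e$, and we call it the \emph{parent} of $e$. Again by (I$_{i-1}$), two hyperedges conflict only if they have the same target or one is the parent of the other.

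The parent pointers form a directed graph of outdegree at most $1$ along edges of the line graph. Such a graph can be properly colored with $O(1)$ colors in $O(\log^* n)$ rounds of \CONGEST~\cite{CV86,GPS88}. Start with $M_i=\emptyset$ and go through the colors. A hyperedge of the current color is a \emph{candidate} if it conflicts with no hyperedge already in $M_i$. A candidate joins $M_i$ unless a candidate with a smaller identifier has the same target. Each color takes $O(1)$ rounds.

Two hyperedges that join together have the same color and no common target, so they do not conflict. Hyperedges that join at different times do not conflict either. This gives (I$_i$). A hyperedge that does not join conflicts with an earlier member of $M_i$, or with the candidate of smallest identifier at its target, which joins. In both cases it intersects a member of $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}(a)]
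Apply Lemma~\ref{lem:acquire} for $i=1,\dots,r$. Since $e[r]=e$, invariant (I$_r$) says that $M_r$ is a matching.
\end{proof}

\subsection{Domination distance below the rank}

Here we combine two known deterministic algorithms for graphs of maximum degree at most $\Delta$.
\begin{itemize}
\item An MIS can be computed in $O(\Delta+\log^* n)$ rounds~\cite{BEK14}.
\item For $1\le a\le\Delta$, a coloring with $O(\Delta/a)$ colors in which each color class induces a graph of arboricity $O(a)$ can be computed in $O(\Delta/a+\log^* n)$ rounds~\cite{BEG22}.
\end{itemize}
A graph of arboricity $\alpha\ge1$ has no clique with more than $2\alpha$ nodes. So there is a constant $c\ge1$ such that monochromatic cliques in this coloring have at most $ca$ nodes.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:below}]
Let $p=\lceil D^{1/\beta}\rceil$ and $D_i=D/p^i$. We maintain that $M_i$ has degree at most $D_i$, so that its line graph has maximum degree at most $rD_i$.

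While $D_i>cp$, color this line graph with $a=\lfloor D_i/(cp)\rfloor$. This uses $O(rp)$ colors. Go through the colors, and let a hyperedge join $M_{i+1}$ unless a neighbor of an earlier color has joined. Every hyperedge of $M_i$ is then within distance $1$ of $M_{i+1}$. The hyperedges of $M_{i+1}$ at one vertex form a monochromatic clique, so there are at most $ca\le D_{i+1}$ of them.

Since $D_{\beta-1}\le p$, the loop stops at some $i\le\beta-1$. We finish with an MIS of the line graph of $M_i$, whose degree is $O(rp)$. There are at most $\beta$ steps in total, and each takes $O(rp+\log^* n)$ rounds.
\end{proof}

\appendix

\section{The upper bound in Theorem~\ref{thm:delta}}\label{app:upper}

The following trade-off appears in~\cite{BBO22} and refines~\cite{AGLP89,SEW13}. We include a proof for completeness.

\begin{lemma}\label{lem:binom}
Given a proper coloring with at most $\binom{T+\beta}{\beta}$ colors, where nodes know the colors of their neighbors, a $\beta$-ruling set can be computed in $T$ rounds of \LOCAL.
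\end{lemma}

\begin{proof}
We use induction on $T+\beta$. If $T=0$ or $\beta=0$, there is one color, and all nodes join. Otherwise, split the palette into parts of sizes $\binom{T-1+\beta}{\beta}$ and $\binom{T+\beta-1}{\beta-1}$. In parallel, compute a $\beta$-ruling set $R_1$ of the first induced subgraph in $T-1$ rounds, and a $(\beta-1)$-ruling set $R_2$ of the second in $T$ rounds. In round $T$, the nodes of $R_1$ also notify their neighbors. Output $R_1$ together with the nodes of $R_2$ that were not notified. This set is independent. Every discarded node of $R_2$ is adjacent to $R_1$, so the domination distance is at most $\beta$.
\end{proof}

Linial's algorithm computes a proper $O(\Delta^2)$-coloring in $O(\log^* n)$ rounds~\cite{Lin92}. Fix an integer constant $A$ such that it uses at most $\Delta^A$ colors, and let $y=\log(2\beta/\log\Delta)$. By Lemma~\ref{lem:binom}, it suffices to find $T=O(1+\tau)$ with $\binom{T+\beta}{\beta}\ge\Delta^A$.

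If $y\ge2A$, let $s=A\tau$ and $T=\lceil s\rceil$. Then $\beta/s=y2^{y-1}/A\ge2^y$. Since $x\mapsto(1+\beta/x)^x$ is increasing,
\[
\binom{T+\beta}{\beta}\ge\Big(1+\frac\beta T\Big)^T\ge\Big(1+\frac\beta s\Big)^s\ge2^{ys}=\Delta^A .
\]
If $y<2A$, then $\beta=O(\log\Delta)$ and $\tau=\Theta(\log\Delta)$. Take $T=2^A\beta=O(\tau)$. Then $\binom{T+\beta}{\beta}\ge(T/\beta)^\beta=2^{A\beta}\ge\Delta^A$. This completes the proof of Theorem~\ref{thm:delta}.

\end{document}
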